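\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\tra}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of the local limit theorem\\ for the centre of mass of a random walk}
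\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G_n$ be the average of the first $n$ positions of a random walk on $\R^d$. Lo and Wade proved a local central limit theorem for $G_n$ when the increments have a lattice distribution and finite variance. We give a short proof of this theorem under the same hypotheses. Exchanging two increments yields an integrable majorant for the Fourier integrand, and the theorem follows by dominated convergence. The same argument handles stable limits. We also show that the diffusive rate of escape of $G_n$ in dimensions $d \geq 2$ needs no lattice assumption.
\end{abstract}

\smallskip
\noindent
{\em Keywords:} Centre of mass; integrated random walk; local limit theorem; characteristic function; transience.

\smallskip
\noindent
{\em 2020 Mathematics Subject Classifications:} 60G50 (Primary) 60F05, 60E10 (Secondary).

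\section{Introduction and main results}
\label{sec:results}

Fix a dimension $d \geq 1$, and take i.i.d.\ random vectors $X, X_1, X_2, \ldots$ in $\R^d$. For $n \geq 1$, the associated random walk and its \emph{centre of mass} are
\[ S_n := X_1 + \cdots + X_n, \qquad G_n := \frac{S_1 + \cdots + S_n}{n} . \]
Vectors are columns, and $\| \cdot \|$ is always the \emph{maximum} norm. When they exist, the mean and covariance matrix of $X$ are denoted by $\bmu$ and $M$. We work with the moment and lattice hypotheses of Lo and Wade~\cite{LW}.
\begin{description}
\item[(M)] We have $\E [ \| X \|^2 ] < \infty$, and the matrix $M$ is positive-definite.
\item[(L)] We have $\Pr ( X \in \bb + H \Z^d ) = 1$ for a vector $\bb$ and a matrix $H$ with $h := | \det H | > 0$. Moreover, $H \Z^d$ is contained in every closed subgroup of $\R^d$ that has a translate carrying the law of $X$.
\end{description}
Under (L), the vector $n^{-1/2} G_n$ takes its values in
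\[ \cL_n := n^{-3/2} \left( \tfrac12 n (n+1) \bb + H \Z^d \right) . \]
Put $p_n (\bx) := \Pr ( n^{-1/2} G_n = \bx )$, and let $\nu$ be the centred normal density on $\R^d$ with covariance $M/3$. Our main purpose is to give a simple proof of the following result, which is~\cite[Theorem~1.3]{LW}.

\begin{theorem}
\label{thm:LCLT}
Assume \textup{(L)} and \textup{(M)}. Then
\begin{equation}
\label{eq:lclt}
\lim_{n \to \infty} \sup_{\bx \in \cL_n} \left| \frac{n^{3d/2}}{h} p_n (\bx) - \nu \left( \bx - \frac{n+1}{2 n^{1/2}} \bmu \right) \right| = 0 .
\end{equation}
\end{theorem}

\begin{remarks}
(i) The difficulty is to bound the product $\prod_{j=1}^n \varphi ( j \bu )$, where $\varphi$ is the characteristic function of $X$, since the points $j \bu$ may return many times to the set where $|\varphi|$ is close to $1$. The proof in~\cite{LW} cuts the Fourier integral into four regions. On the last of these it counts the returns by a geometric argument with several cases, related to one of Dobrushin and Hryniv~\cite{DH}. Decompositions of the same kind give local limit theorems for the pair $(S_n, G_n)$ in $d=1$: see~\cite[Proposition~1]{ADL} for simple random walk and~\cite[Proposition~4]{PW} for exponentially tilted walks. For increments with a density see~\cite[Proposition~2.3]{CD}, and for further history see~\cite[Remarks~1.4]{LW}.

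(ii) Our proof never locates or counts the points $j \bu$. Whatever the value of $j$, the product $\varphi (j \bu) \varphi ( (j+k) \bu )$ can be bounded in terms of $\varphi (k \bu)$ alone (Lemma~\ref{lem:exchange}). One explicit choice of $k$ then gives an integrable majorant, so there are no regions to estimate separately.

(iii) The closest earlier idea that we know is due to Aurzada, Dereich and Lifshits~\cite[Lemma~2]{ADL}. In one case of their counting argument for simple random walk, they observe that two indices at a suitable distance cannot both give a factor of modulus close to $1$. The inequality~\eqref{eq:pair} that we use instead is not new: it also follows from Buzano's inequality~\cite{Buz}, and the exchange of two terms by which we prove it is a familiar device for permutation statistics. Our contribution is to combine it with a lag $k$ that depends on the frequency.
\end{remarks}

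The method does not rely on second moments, as we illustrate in $d=1$ under the following hypothesis.
\begin{description}
\item[(S)] The law of $X$ is symmetric, and for some $\alpha \in (0,2)$ and $\sigma > 0$, the sequence $n^{-1/\alpha} S_n$ converges in distribution to the law with characteristic function $\re^{-\sigma |t|^\alpha}$.
\end{description}
Write $g$ for the density of this stable law. For $\alpha < 1$, the conclusions of the next theorem are contained in~\cite[Theorems~4.5 and~1.6]{LW}.

\begin{theorem}
\label{thm:stable}
Let $d=1$, and assume \textup{(S)} and \textup{(L)}, with lattice $b + h \Z$. Set $a_n := n^{1+1/\alpha}$ and $\lambda := (1+\alpha)^{1/\alpha}$. Then
\begin{equation}
\label{eq:slclt}
\lim_{n \to \infty} \sup_{y \in \frac12 n(n+1) b + h \Z} \left| \frac{a_n}{h} \Pr ( n G_n = y ) - \lambda g \left( \frac{\lambda y}{a_n} \right) \right| = 0 .
\end{equation}
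If $\alpha < 1$, then $| G_n | \to \infty$, a.s.
\end{theorem}

The principal application of Theorem~\ref{thm:LCLT} in~\cite{LW} is the rate of escape of $G_n$ for $d \geq 2$, first obtained for simple random walk by Grill~\cite{KG}. A cruder estimate is enough for this purpose, and it allows us to drop hypothesis (L) from~\cite[Theorem~1.8]{LW}.

\begin{theorem}
\label{thm:escape}
Let $d \geq 2$, and assume \textup{(M)} with $\bmu = \0$. Then
\[ \lim_{n \to \infty} \frac{\log \| G_n \|}{\log n} = \frac12, \text{ a.s.} \]
\end{theorem}

The recurrence theorem for $d=1$ in~\cite{LW} does not use a local limit theorem, and we do not revisit it.

Section~\ref{sec:LCLT} proves Theorem~\ref{thm:LCLT}. Besides Fourier inversion and Taylor's formula, it uses one classical bound on $|\varphi|$, whose short proof is included in Appendix~\ref{sec:char-fn}. Theorems~\ref{thm:stable} and~\ref{thm:escape} are proved in Sections~\ref{sec:one-dimension} and~\ref{sec:transience}, and play no part in the proof of Theorem~\ref{thm:LCLT}.

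\section{Local central limit theorem}
\label{sec:LCLT}

Let $\varphi (\bu) := \E \re^{i \bu^\tra X}$. Since $n G_n = \sum_{j=1}^n (n-j+1) X_j$, the characteristic function of $n G_n$ is
\[ \Psi_n (\bu) := \prod_{j=1}^n \varphi ( j \bu ) . \]
The following bound holds for every distribution of $X$.

\begin{lemma}
\label{lem:exchange}
For all $\bu \in \R^d$ and all integers $k$ with $1 \leq k \leq n/2$,
\[ | \Psi_n (\bu) | \leq \exp \left\{ - \frac{n}{16} \left( 1 - | \varphi ( k \bu ) |^2 \right) \right\} . \]
\end{lemma}
\begin{proof}
Let $\bs, \bt \in \R^d$. Exchanging $X_1$ and $X_2$ does not alter their joint law, so
\[ 2 \varphi (\bs) \varphi (\bt) = \E \left[ \re^{i ( \bs^\tra X_1 + \bt^\tra X_2 )} + \re^{i ( \bs^\tra X_2 + \bt^\tra X_1 )} \right] . \]
The sum in brackets has modulus $| 1 + \re^{i (\bt - \bs)^\tra (X_1 - X_2)} |$. By the Cauchy--Schwarz inequality,
\begin{equation}
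\label{eq:pair}
| \varphi (\bs) \varphi (\bt) |^2 \leq \frac14 \E \left[ \big| 1 + \re^{i (\bt - \bs)^\tra (X_1 - X_2)} \big|^2 \right] = 1 - \frac{1 - | \varphi ( \bt - \bs ) |^2}{2} .
\end{equation}
Apply this with $\bs = j \bu$ and $\bt = (j+k) \bu$, for $1 \leq j \leq n-k$. Each index lies in at most two of the pairs $\{ j, j+k \}$, and $|\varphi| \leq 1$, so
\[ | \Psi_n (\bu) |^4 \leq \prod_{j=1}^{n-k} | \varphi ( j \bu ) \varphi ( (j+k) \bu ) |^2 \leq \exp \left\{ - \frac{n-k}{2} \left( 1 - | \varphi (k \bu) |^2 \right) \right\} . \]
Since $n - k \geq n/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LCLT}]
Let $W_n := n^{-1/2} ( G_n - \frac{n+1}{2} \bmu )$, so that $p_n (\bx) = \Pr ( W_n = \bw )$ for $\bw := \bx - \frac{n+1}{2 n^{1/2}} \bmu$. Replacing $X$ by $H^{-1} ( X - \bb )$ preserves (L) and (M). It maps $W_n$ and its lattice of values by $H^{-1}$, and turns $h$ into $1$ and $\nu$ into $h \nu ( H \, \cdot \, )$, so it merely multiplies the supremum in~\eqref{eq:lclt} by $h$. We may therefore take $\bb = \0$ and $H = I$.

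Define $\Phi_n (\bt) := \E \re^{i \bt^\tra W_n}$ for $\| \bt \| \leq \pi n^{3/2}$, and $\Phi_n (\bt) := 0$ otherwise. For $\bx \in \cL_n$, the vector $n^{3/2} ( W_n - \bw )$ lies in $\Z^d$, and Fourier inversion gives
\[ n^{3d/2} p_n (\bx) = \frac{1}{(2\pi)^d} \int_{\R^d} \re^{-i \bt^\tra \bw} \Phi_n (\bt) \ud \bt, \qquad
\nu (\bw) = \frac{1}{(2\pi)^d} \int_{\R^d} \re^{-i \bt^\tra \bw} \re^{- \bt^\tra M \bt / 6} \ud \bt . \]
So it is enough to prove that
\begin{equation}
\label{eq:L1}
\lim_{n \to \infty} \int_{\R^d} \left| \Phi_n (\bt) - \re^{- \bt^\tra M \bt /6} \right| \ud \bt = 0 .
\end{equation}

The integrand tends to $0$ pointwise. Indeed, by (M) and Taylor's formula,
\begin{equation}
\label{eq:taylor}
\log \E \re^{i \bv^\tra ( X - \bmu )} = - \tfrac12 \bv^\tra M \bv + o ( \| \bv \|^2 ), \text{ as } \bv \to \0 .
\end{equation}
For fixed $\bt$, summing over $\bv = n^{-3/2} j \bt$, $1 \leq j \leq n$, gives
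\[ \Phi_n (\bt) = \exp \bigg\{ - \frac{\bt^\tra M \bt}{2 n^3} \sum_{j=1}^n j^2 + o(1) \bigg\} \to \re^{- \bt^\tra M \bt / 6} . \]

To find a majorant, let $3 \pi \leq \| \bt \| \leq \pi n^{3/2}$, and set
\[ \bu := n^{-3/2} \bt, \qquad k := \left\lfloor ( \pi / \| \bu \| )^{2/3} \right\rfloor . \]
As $1 \leq \pi / \| \bu \| \leq n^{3/2}/3$, we have $1 \leq k \leq n/2$ and $\| k \bu \| \leq \pi$. Also $k \geq \frac12 ( \pi / \| \bu \| )^{2/3} \geq \| \bu \|^{-2/3}$, so that $n \| k \bu \|^2 \geq n \| \bu \|^{2/3} = \| \bt \|^{2/3}$. Now (L) provides $c>0$ with $1 - | \varphi (\bv) |^2 \geq c \| \bv \|^2$ whenever $\| \bv \| \leq \pi$ (Lemma~\ref{lem:lattice}). Hence, by Lemma~\ref{lem:exchange},
\[ | \Phi_n (\bt) | = | \Psi_n (\bu) | \leq \exp \left\{ - \frac{c}{16} n \| k \bu \|^2 \right\} \leq \exp \left\{ - \frac{c}{16} \| \bt \|^{2/3} \right\} . \]
The final bound is integrable and does not depend on $n$. It holds trivially for $\| \bt \| > \pi n^{3/2}$, while $| \Phi_n (\bt) | \leq 1$ for $\| \bt \| < 3\pi$. Dominated convergence gives~\eqref{eq:L1}.
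\end{proof}

\section{One dimension}
\label{sec:one-dimension}

For stable limits, the preceding proof needs only a change of exponents.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
After dividing $X$ by $h$, we may take $h=1$. The function $\varphi$ is real and even, and positive near $0$. By (S), $n \log \varphi ( n^{-1/\alpha} s ) \to - \sigma s^\alpha$ uniformly over $s \in [1,2]$. For large $n$, consecutive intervals $n^{-1/\alpha} [1,2]$ overlap, so
\begin{equation}
\label{eq:stable-phi}
\log \varphi (v) = - ( \sigma + o(1) ) |v|^\alpha, \text{ as } v \to 0 .
\end{equation}
Lemma~\ref{lem:lattice}, applied to $X - b$, shows that $| \varphi (v) | < 1$ for $0 < |v| \leq \pi$. With~\eqref{eq:stable-phi} and continuity, this gives $c>0$ such that $1 - | \varphi (v) |^2 \geq c |v|^\alpha$ for $|v| \leq \pi$.

Now let $\Phi_n (t) := \Psi_n ( t / a_n )$ for $|t| \leq \pi a_n$, and $\Phi_n (t) := 0$ otherwise. For fixed $t$, by~\eqref{eq:stable-phi},
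\[ \Phi_n (t) = \exp \bigg\{ - \frac{\sigma |t|^\alpha}{n^{1+\alpha}} \sum_{j=1}^n j^\alpha + o(1) \bigg\} \to \re^{- \sigma | t / \lambda |^\alpha} . \]
The limit is the characteristic function of the density $x \mapsto \lambda g ( \lambda x )$. By Fourier inversion as in Section~\ref{sec:LCLT}, \eqref{eq:slclt} will follow from an integrable majorant for $\Phi_n$.

Set $\beta := \alpha / (1+\alpha)$, so that $a_n^\beta = n$ and $\alpha ( 1 - \beta ) = \beta$. For $2^{1/\beta} \pi \leq |t| \leq \pi a_n$, take $u := t / a_n$ and $k := \lfloor ( \pi / |u| )^\beta \rfloor$. Then $1 \leq k \leq n/2$ and $| k u | \leq \pi$. Also $k \geq \frac12 |u|^{-\beta}$, so that $n | k u |^\alpha \geq \frac14 n |u|^\beta = \frac14 |t|^\beta$. Lemma~\ref{lem:exchange} gives $| \Phi_n (t) | \leq \exp \{ - c |t|^\beta / 64 \}$, and~\eqref{eq:slclt} is proved.

For the last assertion we argue as in~\cite{LW}. Since $g$ is bounded, \eqref{eq:slclt} shows that $\Pr ( | G_n | \leq r ) = O ( n / a_n ) = O ( n^{-1/\alpha} )$ for each fixed $r$. If $\alpha < 1$ this is summable, and the Borel--Cantelli lemma applies.
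\end{proof}

\section{Transience and rate of escape}
\label{sec:transience}

The probability that $G_n$ lies in a large ball is controlled by the values of $\varphi$ near the origin, where the lattice structure is irrelevant. The next lemma is an instance of Esseen's smoothing method~\cite{Ess}.

\begin{lemma}
\label{lem:ball}
Assume \textup{(M)}. There are constants $C, r_0 \in (0,\infty)$ such that
\[ \Pr ( \| G_n \| \leq r ) \leq C ( r n^{-1/2} )^d, \text{ for all } n \geq 1 \text{ and } r \geq r_0 . \]
\end{lemma}
\begin{proof}
By~\eqref{eq:taylor}, there are $c, r_0 > 0$ with $| \varphi (\bv) | \leq \re^{-c \| \bv \|^2}$ for $\| \bv \| \leq 1 / r_0$. The Fej\'er kernel
\[ K (\bx) := \prod_{\ell=1}^d \left( \frac{\sin ( x_\ell / 2 )}{x_\ell / 2} \right)^2 = \int_{\| \bu \| \leq 1} \re^{i \bu^\tra \bx} \prod_{\ell=1}^d ( 1 - | u_\ell | ) \ud \bu \]
is non-negative, and is at least $2^{-d}$ when $\| \bx \| \leq 1$. Since $\sum_{j=1}^n j^2 \geq n^3/3$, for $r \geq r_0$ we get
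\[ 2^{-d} \Pr ( \| G_n \| \leq r ) \leq \E K ( G_n / r ) \leq \int_{\| \bu \| \leq 1} \left| \Psi_n \left( \frac{\bu}{nr} \right) \right| \ud \bu \leq \int_{\R^d} \exp \left\{ - \frac{c n \| \bu \|^2}{3 r^2} \right\} \ud \bu . \]
The last integral is a constant multiple of $( r n^{-1/2} )^d$.
\end{proof}

From here we follow the subsequence argument of~\cite[\S 5]{LW}.

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
By the law of the iterated logarithm, a.s., $\| S_n \| = O ( n^{1/2 + \eps} )$ for every $\eps > 0$. Consequently
\begin{equation}
\label{eq:slow}
\| G_n \| = O ( n^{1/2+\eps} ), \qquad \| G_{n+1} - G_n \| = \frac{\| S_{n+1} - G_n \|}{n+1} = O ( n^{-1/2+\eps} ) .
\end{equation}
The first estimate is the required upper bound.

For the lower bound, fix $\gamma \in (0,1/2)$, define $\theta > 1$ by $\theta ( \frac12 - \gamma ) = \frac34$, and let $n_m := \lceil m^\theta \rceil$. Lemma~\ref{lem:ball} gives $\Pr ( \| G_{n_m} \| \leq n_m^\gamma ) = O ( m^{-3d/4} )$, which is summable because $d \geq 2$. So, a.s., $\| G_{n_m} \| > n_m^\gamma$ for all large $m$. Since $n_{m+1} - n_m = O ( m^{\theta - 1} )$, taking $\eps = 1/(8\theta)$ in~\eqref{eq:slow} gives
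\[ \max_{n_m \leq n \leq n_{m+1}} \| G_n - G_{n_m} \| = O ( m^{\theta/2 - 7/8} ) = O ( m^{\theta \gamma - 1/8} ) = o ( n_m^\gamma ), \text{ a.s.} \]
As $n_{m+1} / n_m \to 1$, it follows that, a.s., $\| G_n \| \geq n^\gamma / 2$ for all large $n$. Finally, let $\gamma \uparrow 1/2$ along a sequence.
\end{proof}

\appendix
\section{Lattice distributions and characteristic functions}
\label{sec:char-fn}

The following estimate is classical; compare~\cite[\S 7]{Spi}. It needs no moment assumption.

\begin{lemma}
\label{lem:lattice}
Assume \textup{(L)} with $\bb = \0$ and $H = I$. Then there is $c > 0$ such that $1 - | \varphi (\bv) |^2 \geq c \| \bv \|^2$ whenever $\| \bv \| \leq \pi$.
\end{lemma}
\begin{proof}
Let $D$ be the set of differences of atoms of $X$. The subgroup of $\Z^d$ generated by $D$ is closed and has a translate carrying the law of $X$, so it equals $\Z^d$. As $D$ is symmetric and contains $\0$, there is $m$ such that each standard basis vector $\be_\ell$ is a sum of exactly $m$ elements of $D$. Thus $q := \min_\ell \Pr ( S_m - S_m' = \be_\ell ) > 0$, where $S'_m$ is an independent copy of $S_m$. For $\| \bv \| \leq \pi$ and every $\ell$,
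\begin{align*}
m \left( 1 - | \varphi (\bv) |^2 \right) \geq 1 - | \varphi (\bv) |^{2m} & = \E \left[ 1 - \cos \left( \bv^\tra ( S_m - S_m' ) \right) \right] \\
& \geq q ( 1 - \cos v_\ell ) \geq \frac{2q}{\pi^2} v_\ell^2 .
\end{align*}
Taking the maximum over $\ell$ completes the proof.
\end{proof}

\end{document}
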